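\documentclass[onecolumn,aps,prd,nofootinbib,amsmath,amssymb,notitlepage]{revtex4-1}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\scri}{\mathscr I}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{A sharp speed limit and a second law for the shadow of a dynamical black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact laws for the shadow of a time-dependent, spherically symmetric black hole, without assuming slow evolution or self-similarity. The main result is a speed limit: the shadow radius at null infinity cannot grow faster than $c/\sqrt2$. It holds in every asymptotically flat exterior whose shadow edge is formed by trapped light, under two energy conditions that are satisfied by null dust, collisionless matter, Maxwell fields and perfect fluids obeying the strong energy condition. The constant is optimal and is approached by Vaidya accretion at the rate $\dot M\to1/16$. For every accretion history of finite duration in the Vaidya spacetime, and in a class of generalized Vaidya spacetimes, we also prove a second law. Each static observer outside the apparent horizon sees a disc whose angular radius never decreases, and the photon sphere is unique and never contracts. For mass loss by outgoing null dust the shadow radius at infinity never increases. In that case, however, there is no speed limit, and the shadow can contain a detached dark ring.
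\end{abstract}

\maketitle

\section{Introduction}

The bending of light was one of the first tests of general relativity. Near a black hole it is strong enough to hold light on circular orbits, and the rays that spiral away from these orbits outline a dark region on the sky, the shadow~\cite{Synge}. The Event Horizon Telescope images of M87$^*$ and Sgr~A$^*$~\cite{EHT} have made the size of this region an object of measurement. For static black holes the theory is well developed~\cite{Review}, and energy conditions give model-independent bounds on the shadow radius~\cite{Bounds}.

Real black holes gain and lose mass. The photon energy is then not conserved, and the shadow depends on the history of the geometry. Photon surfaces were defined for general spacetimes in~\cite{CVE}. Mishra, Chakraborty and Sarkar integrated their evolution equation for selected mass functions~\cite{MCS}, and Solanki and Perlick solved the self-similar Vaidya case exactly~\cite{SP}. Koga, Asaka, Kimura and Okabayashi defined the photon sphere and the shadow edge globally for accretion of finite duration~\cite{Koga}. They constructed the photon sphere for linear and thin-shell accretion, and for a smooth profile they found numerically a unique photon sphere and a growing shadow. We use their definitions.

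Vertogradov and \"Ovg\"un treated a general mass function $M(v,r)$ in the adiabatic regime~\cite{VO}, following their earlier work~\cite{VO0}. From the first-order shift of the photon sphere they concluded that accretion enlarges both the photon sphere and the shadow, and that mass loss reduces both. More recent work gives self-similar and quasistatic results for the Husain metric~\cite{VO2}, a quasi-local photon sphere~\cite{DRR}, the first- and second-order response of a critical angle to the mass history~\cite{PP}, and lensing studies of accreting models~\cite{Lensing}. To our knowledge, growth of the shadow has not been proved for arbitrary accretion, and no bound on the rate of growth is known.

We address both questions. Theorem~\ref{th:speed} states that the shadow radius at null infinity, as a function of retarded time, obeys
\begin{equation}\label{eq:main}
b_{sh}(t_2)-b_{sh}(t_1)\le\frac{t_2-t_1}{\sqrt2}\qquad(t_1<t_2)
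\end{equation}
for general spherical metrics, not only those of Vaidya type. Example~1 shows that the constant cannot be lowered. Theorem~\ref{th:accretion} turns the adiabatic conclusion of~\cite{VO} on accretion into an exact law, valid at any rate. Theorem~\ref{th:loss} and Example~2 show what survives for mass loss.

The paper is arranged as follows. Section~\ref{sec:geo} reduces photon motion to two dimensions and derives two transport equations for families of rays. Section~\ref{sec:shadow} applies them to the photon sphere and the shadow, and Sec.~\ref{sec:concl} summarizes the results and their limits. We set $G=c=1$, use the signature $(-+++)$, and write $\dot M=\partial_vM$ and $M'=\partial_rM$.

\section{Geodesic equations}\label{sec:geo}

A spherically symmetric metric can be written as
\begin{equation}
ds^2=g_{ab}\,dx^adx^b+r^2d\Omega^2=r^2\,(h+d\Omega^2),\qquad h=g/r^2 ,
\end{equation}
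where $g$ and $h$ are two-dimensional Lorentzian metrics. Null geodesics are conformally invariant and $h+d\Omega^2$ is a product. This gives a standard reduction: non-radial light rays project to the timelike geodesics of $h$, and their proper time is the swept angle $\varphi$. We call these geodesics \emph{rays} and put
\begin{equation}
D=\frac{d}{d\varphi},\qquad u=\frac1r,\qquad f=g^{ab}\partial_ar\,\partial_br=1-\frac{2M}{r},\qquad m=\frac Mr .
\end{equation}

For the generalized Vaidya metric $g=-f\,dv^2+2\,dv\,dr$ we have $h=-F\,dv^2-2\,dv\,du$ with $F(v,u)=u^2f$. Let $w=d\varphi/dv>0$. The normalization of the tangent and the Euler--Lagrange equation for $u$ give
\begin{equation}\label{eq:flow}
\frac{du}{dv}=\frac{w^2-F}{2},\qquad \frac{dw}{dv}=-\frac{F_u}{2}\,w .
\end{equation}
This system does not contain $\dot M$. The energy per unit angular momentum satisfies
\begin{equation}\label{eq:E}
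E=\frac{w^2+F}{2w}=w-Du,\qquad (Du)^2=E^2-F,\qquad \frac{dE}{dv}=-\frac{u^3\dot M}{w}.
\end{equation}
An observer at constant $r$ sees the ray at an angle $\omega$ from the direction of the centre, where $\sin\omega=\sqrt F/E$ and $\cos\omega=-Du/E$. Equivalently,
\begin{equation}\label{eq:angle}
\tan\frac\omega2=\frac{w}{\sqrt F}.
\end{equation}

\subsection{Static case}\label{sec:static}

Let $F(u)$ be positive between $u=0$ and a horizon $u_H$, with a single critical point there, a nondegenerate maximum $F(u_c)=E_c^2$. The rays with $E=E_c$ lie on the two smooth curves
\begin{equation}
w_\pm(u)=E_c\pm\operatorname{sgn}(u-u_c)\sqrt{E_c^2-F(u)} .
\end{equation}
On $[0,u_H]$ the function $w_+$ increases from $0$ to $2E_c$, and $w_-$ decreases from $2E_c$ to $0$. Since $E$ is conserved, Eq.~\eqref{eq:E} gives the usual classification.
\begin{itemize}
\item Rays on $w_+$ tend to the circular orbit in the past. Those above it come from infinity, and those below it come from the past horizon.
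\item Rays on $w_-$ tend to the circular orbit in the future. Those below it escape, and those above it are captured.
\end{itemize}
For the Schwarzschild metric, $u_c=1/(3M)$ and $E_c=1/(3\sqrt3M)$.

\subsection{Dynamical case}

Now let $g$ be arbitrary. Denote the tangential pressure by $P$ and put $\rho=-\frac12g^{ab}T_{ab}$, which is half the difference between the energy density and the radial pressure. The Einstein equations read (see, e.g.,~\cite{Hayward})
\begin{equation}\label{eq:einstein}
\nabla_a\nabla_br=\frac{M}{r^2}\,g_{ab}-4\pi r\,(T_{ab}+2\rho\,g_{ab}),\qquad 8\pi P=\frac{\Box r}{r}-K_g ,
\end{equation}
where $\nabla$ and $\Box$ refer to $g$, and $K_g$ is half its scalar curvature. The corresponding curvature of $h$ is
\begin{equation}\label{eq:K}
K=r^2(K_g+\Box\ln r)=2r\Box r-f-8\pi r^2P=6m-1-8\pi r^2(2\rho+P).
\end{equation}
The normal separation $J$ of neighbouring rays and their expansion $\Theta=DJ/J$ obey
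\begin{equation}\label{eq:jacobi}
D^2J=KJ,\qquad D\Theta=K-\Theta^2 .
\end{equation}

We need one more scalar. Let $X$ be the unit tangent of a ray and $N$ its outward unit normal, both with respect to $h$. The ingoing null vector $n=X-N$ is parallel along the ray. With $\psi=\ln r$, define
\begin{equation}
s=-n(\psi).
\end{equation}
The conformal transformation of the Hessian and Eq.~\eqref{eq:einstein} give
\[
\operatorname{Hess}_h\psi=r^{-1}\nabla\nabla r+d\psi\otimes d\psi-fh=(m-f-8\pi r^2\rho)\,h-4\pi T+d\psi\otimes d\psi .
\]
We evaluate this on $(X,n)$, using $h(X,n)=-1$, $T(X,n)=r^2\rho+\frac12T(n,n)$ and $X(\psi)\,n(\psi)=\frac12(s^2-f)$. The result is
\begin{equation}\label{eq:s}
Ds=\tfrac12(4m-1-s^2)-4\pi r^2\rho+2\pi T(n,n).
\end{equation}
The mass enters $D\Theta$ as $6m$ and $Ds$ as $2m$. It therefore drops out of the combination $\zeta=\Theta-3s$:
\begin{equation}\label{eq:zeta}
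D\zeta=\tfrac12-\zeta^2-6s\zeta-\tfrac{15}{2}s^2-4\pi r^2(\rho+2P)-6\pi T(n,n).
\end{equation}
This is the first transport equation. Its constant term will fix the speed limit.

The second one is specific to the generalized Vaidya metric. There $n=w\,\partial_u$, $T(n,n)=0$, and
\begin{equation}\label{eq:vaidya}
s=\frac wu,\qquad \rho=\frac{M'}{4\pi r^2},\qquad P=-\frac{M''}{8\pi r},\qquad F_u=2u(1-3m+M'),\qquad K=-\frac{F_{uu}}2 .
\end{equation}
Define
\begin{equation}\label{eq:Y}
Y=-\Theta\,Du-\frac{F_u}{2}=\frac u2\left[(\Theta-3s)\frac fs+1-2M'-s\Theta\right],
\end{equation}
where the second form uses $Du=u(s^2-f)/(2s)$. Equation~\eqref{eq:flow} implies $D^2u=-F_u/2-F_v/(2w^2)$. Differentiating $JY=-DJ\,Du-JF_u/2$ and using \eqref{eq:jacobi}, we find
\begin{equation}\label{eq:JY}
D(JY)=J\left[\frac{\Theta F_v}{2w^2}-\frac{F_{uv}}{2w}\right]=J\left[\frac{u}{s^2}\,(3s-\Theta)\,\dot M-\frac{\dot M'}{s}\right].
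\end{equation}
We also record a consequence of \eqref{eq:flow} for the radial velocity $V=du/dv$:
\begin{equation}\label{eq:V}
2\,\frac{dV}{dv}=-F_u\,(w^2+V)+2u^3\dot M .
\end{equation}

\section{Dynamical photon sphere and shadow}\label{sec:shadow}

\subsection{Speed limit}

We make three assumptions on the exterior. The first is asymptotic flatness.
\begin{itemize}
\item[(A1)] The quotient $Q$ of the exterior by rotations is covered by retarded and advanced times $(t,v)\in\mathbb R^2$. Both $h$ and $u$ extend smoothly to the null boundaries $\scri^+$ ($v=\infty$) and $\scri^-$ ($t=-\infty$), where $u=0$. Near $\scri^+$ the metric has the Bondi form $h=-u^2A\,dt^2+2B\,dt\,du$, with smooth $A=1+O(u)$ and $B=1+O(u^2)$.
\end{itemize}
A ray arriving at $\scri^+$ is labelled by its arrival time $t$ and its impact parameter $b=-1/Du>0$. As in~\cite{Koga}, the light sources are at $\scri^-$. A ray is \emph{bright} if it starts there and \emph{dark} otherwise. Rays cross $\scri^-$ transversally, so the bright set is open. The \emph{shadow radius} $b_{sh}(t)$ is the supremum of $b$ over the dark rays arriving at time $t$, or zero if there are none.
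\begin{itemize}
\item[(A2)] For $t$ in any bounded interval, all rays with sufficiently large $b$ are bright, and their least radius tends to infinity with $b$.
\item[(A3)] Each ray on the boundary of the bright set is \emph{trapped}: it extends in $Q$ to $\varphi=-\infty$, and $r$ stays bounded in that limit.
\end{itemize}
Assumption (A3) says that the edge of the shadow is formed by orbiting light, and not by an opaque surface. We verify (A1)--(A3) below for the Vaidya models. In general we do not assume that the shadow is a disc, that $b_{sh}$ is continuous, that the photon sphere is unique, or that the metric is ever static.

\begin{theorem}\label{th:speed}
Assume (A1)--(A3), and let
\begin{equation}\label{eq:EC}
T(n,n)\ge0,\qquad \rho+2P\ge0
\end{equation}
in the exterior. Then $b_{sh}(t_2)-b_{sh}(t_1)\le(t_2-t_1)/\sqrt2$ for all $t_1<t_2$.
\end{theorem}

For a perfect fluid, \eqref{eq:EC} is exactly the strong energy condition. It also holds for any matter that obeys the dominant energy condition and has $P\ge0$, and it is preserved when sources are added together.

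We first relate $\Theta$ to the rate of change of $b$. At $\scri^+$ we have $h=2\,dt\,du$, the Christoffel symbols vanish, and
\[
X=\frac b2\,\partial_t-\frac1b\,\partial_u,\qquad N=-\frac b2\,\partial_t-\frac1b\,\partial_u .
\]
A family of rays with labels $(t,b(t))$ has $J=h(\partial_t,N)=-1/b$ and $DJ=h(\partial_tX,N)=-b^{-1}db/dt$. Moreover $n$ is proportional to $\partial_t+(u^2A/2B)\,\partial_u$, so that $s=O(u)$. Hence
\begin{equation}\label{eq:scri}
\zeta=\Theta=\frac{db}{dt}\qquad\text{at }\scri^+ .
\end{equation}
If the edge rays had no caustics, we could apply \eqref{eq:zeta} to them directly. The following lemma removes the need for such an assumption.

\begin{lemma}\label{lem}
Assume (A1)--(A3) and let $k\ge0$. Suppose that, on every ray in the boundary of the bright set and for every $k_1>k$, the solution of \eqref{eq:jacobi} with $J=1$ and $DJ=k_1$ at $\scri^+$ has a zero in the past. Then $b_{sh}(t_2)-b_{sh}(t_1)\le k\,(t_2-t_1)$ for all $t_1<t_2$.
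\end{lemma}

\emph{Proof.} Suppose not, and choose $k<k_1<k_2$ with $b_{sh}(t_2)>b_{sh}(t_1)+k_2(t_2-t_1)$. Consider $b-k_2(t-t_1)$ on the dark rays with $t_1\le t\le t_2$. Its supremum exceeds $b_{sh}(t_1)\ge0$. The dark set is closed in $b>0$ and is bounded by (A2), so the supremum is attained at some $(t_*,b_*)$, and $t_*>t_1$. The connected set
\[
W=\{(t,b):\ t_1\le t<t_*,\ \ b>b_*-k_2(t_*-t)\}
\]
therefore consists of bright rays. The ray $\gamma$ with labels $(t_*,b_*)$ is dark and lies in the closure of $W$, so it is trapped.

We claim that no ray of $W$ meets $\gamma$ in $Q$. Distinct geodesics of a surface meet transversally, so the rays that meet $\gamma$ form an open subset of $W$.

The rays that miss $\gamma$ also form an open subset. Indeed, a bright ray with its endpoints is a compact arc in $\bar Q=Q\cup\scri^+\cup\scri^-$ and depends continuously on $(t,b)$. Its future endpoint differs from that of $\gamma$ because $t<t_*$. It is thus enough that $\gamma$, with its future endpoint, be closed in $\bar Q$. Towards the past $\gamma$ cannot accumulate on $\scri^\pm$, since $r$ is bounded. It cannot accumulate in $Q$ either: $t$ and $v$ are monotone along it, so an accumulation point would be an endpoint reached at finite $\varphi$.

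The second subset is not empty. The ray $(t_1,b)$ lies in the region $t\le t_1$, where $r$ is bounded on $\gamma$, so by (A2) it misses $\gamma$ when $b$ is large. Since $W$ is connected, the claim follows.

Now take the rays $(t_*-\delta,\,b_*-k_1\delta)$, which belong to $W$ for small $\delta>0$. By \eqref{eq:scri}, their normal displacement from $\gamma$ is a nonzero multiple of $\delta J$, up to $O(\delta^2)$ on compact intervals of $\varphi$, where $J$ is the solution in the hypothesis. This solution changes sign at its zero. The rays therefore cross $\gamma$ for small $\delta$, which contradicts the claim. \done

\emph{Proof of Theorem~\ref{th:speed}.} Every point of $Q$ lies on an ingoing radial null geodesic from $\scri^-$. By \eqref{eq:einstein} and $T(n,n)\ge0$, the radius is a concave function of the affine parameter along it. The radius tends to infinity in the past, so it decreases everywhere. Thus $s>0$ in $Q$.

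Equations \eqref{eq:zeta} and \eqref{eq:EC} now give
\begin{equation}
-D\zeta\ge\zeta^2-\tfrac12\qquad\text{whenever }\zeta\ge0 .
\end{equation}
We apply the usual focusing argument~\cite{HE} towards the past. On a trapped ray take $J=1$ and $DJ=k_1>1/\sqrt2$ at $\scri^+$, so that $\zeta=k_1$ there. The ray extends to $\varphi=-\infty$, and the inequality forces $\zeta$ to diverge after a finite angle. Since $s$ stays finite, $J$ has a zero. Lemma~\ref{lem} with $k=1/\sqrt2$ completes the proof. \done

\subsection{Accretion}

Consider a generalized Vaidya metric whose mass function is smooth in $(v,u)$ up to $u=0$, and is independent of $v$ for $v\le v_1$ and for $v\ge v_2$. Let the initial $f$ have an outermost zero $r_H$. For $r\ge r_H$ we assume
\begin{equation}\label{eq:hyp}
\dot M\ge0,\qquad \dot M'\le0,\qquad 0\le8\pi r^2\rho\le\tfrac13,\qquad 0\le8\pi r^2P\le\tfrac13 .
\end{equation}
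For the Vaidya metric this says only that $M(v)$ is positive and nondecreasing. It also covers neutral accretion onto a Reissner--Nordstr\"om black hole whose initial charge-to-mass ratio is at most $\sqrt3/2$. Following~\cite{Koga}, a \emph{photon sphere} is a ray that tends to the initial circular orbit in the past and to the final one in the future.

\begin{theorem}\label{th:accretion}
Under these assumptions the following statements hold.
\begin{itemize}
\item[(a)] An observer at fixed $r$ outside the apparent horizon sees the dark directions as a disc $\omega\le\omega_{sh}(v,r)$, and $\partial_v\omega_{sh}\ge0$.
\item[(b)] There is exactly one photon sphere, and $dr_{ph}/dv\ge0$.
\item[(c)] Assumptions (A1)--(A3) hold. The shadow at $\scri^+$ is a disc with smooth radius, and $0\le db_{sh}/dt\le1/\sqrt2$.
\end{itemize}
\end{theorem}

\emph{Proof. Step 1: the potential.} Equations \eqref{eq:K}, \eqref{eq:vaidya} and \eqref{eq:hyp} give $2M'\le\frac13$ and
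\begin{equation}\label{eq:Kbounds}
K<2\quad\text{where }f>0,\qquad\qquad K\ge1-8\pi r^2(\rho+P)>0\quad\text{where }F_u\le0 .
\end{equation}
Each critical point of $F(v,\cdot)$ in $0<u\le1/r_H$ is therefore a nondegenerate maximum. Since $F(v,1/r_H)\le0$, there is exactly one, and it is followed by a simple zero $u_H(v)$, the apparent horizon. In particular, Sec.~\ref{sec:static} applies for $v\le v_1$ and for $v\ge v_2$.

Let $U=\{0<u<u_H(v)\}$. On the apparent horizon a ray has $dF/dv=F_v+F_uw^2/2<0$, so rays leave $U$ transversally and never return. In $U$ the function $F_u$ is bounded, so $w$ stays finite and positive on bounded intervals of $v$.

\emph{Step 2: the edge rays.} Call a ray an \emph{edge ray} if it lies on $w_+$ for $v\le v_1$, and label it by $a=u(v_1)$. For this family we may take $J=w^{-1}\partial_au$, and linearizing \eqref{eq:flow} gives $\Theta=\partial_aw/\partial_au$. We show that, throughout $U$,
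\begin{equation}\label{eq:inv}
J>0,\qquad 0<\Theta<\sqrt2,\qquad Y\ge0 .
\end{equation}
For $v\le v_1$ we have $\Theta=dw_+/du>0$ and $Y=0$, and $\Theta\to\sqrt{K(u_c)}<\sqrt2$ as $\varphi\to-\infty$. Follow the ray while it remains in $U$ and $J>0$.

First, $D\Theta<2-\Theta^2$ keeps $\Theta$ below $\sqrt2$.

Next, if $\Theta>3s$, then $s\Theta<\Theta^2/3<2/3\le1-2M'$, and the second form of \eqref{eq:Y} gives $Y>0$. If instead $\Theta\le3s$, then \eqref{eq:JY} gives $D(JY)\ge0$. So $JY$ is nondecreasing wherever it is negative. As it starts from zero, $Y\ge0$.

Finally, at a first zero of $\Theta$ we would have $F_u=-2Y\le0$. Then $D\Theta=K>0$ by \eqref{eq:Kbounds}, which is impossible. Thus $\Theta$ stays in $(0,\sqrt2)$ and $J$ cannot reach zero. This proves \eqref{eq:inv}.

\emph{Step 3: proof of (a).} Fix $v>v_1$. The labels of the edge rays still in $U$ at time $v$ form an open set, on which $\partial_au>0$. This set contains all small $a$, and $(u,w)\to(0,0)$ as $a\to0$, because the origin is a rest point of \eqref{eq:flow}. At any other endpoint of one of its components, $u\to u_H(v)$ by transversality. Since $u$ increases with $a$, this cannot happen at a left endpoint. The set is therefore a single interval, and the edge rays form a smooth graph
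\[
w=S(v,u),\qquad 0<u<u_H(v),\qquad S_u=\Theta>0,\qquad S(v,0^+)=0 .
\]

No other ray can cross this graph. Traced to the past, a ray below it cannot reach $u=0$, where $S$ vanishes. It arrives at $v_1$ below $w_+$ and is dark. A ray above the graph either reaches $u=0$ or arrives at $v_1$ above $w_+$, and it is bright in both cases. By \eqref{eq:angle}, the shadow is the disc with $\tan(\omega_{sh}/2)=S/\sqrt F$.

Along an edge ray, \eqref{eq:flow} gives $S_v+\Theta\,w\,Du=-F_uw/2$, that is, $S_v=SY$. We obtain the exact growth law
\begin{equation}\label{eq:growth}
\frac{\partial}{\partial v}\ln\tan\frac{\omega_{sh}}2=Y+\frac{\dot M}{rf}\ \ge\ 0 .
\end{equation}

\emph{Step 4: proof of (b).} A photon sphere is an edge ray that lies on the final curve $w_-$ at $v_2$. The function $S(v_2,\cdot)$ increases from zero and $w_-$ decreases to zero, so there is exactly one such ray. Wherever $V>0$ on it, \eqref{eq:Y} and \eqref{eq:inv} give $F_u<0$, and \eqref{eq:V} then gives $dV/dv>0$. If $V$ were ever positive it would keep increasing, and the ray would leave $U$. Hence $V\le0$, which means $dr_{ph}/dv\ge0$.

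\emph{Step 5: proof of (c).} The chart $(v,u)$ is regular at $\scri^-$. In the final static region $t=v-2\int dr/f$ gives the Bondi form with $A=f$ and $B=1$, and $t$ extends to the past along outgoing radial null geodesics. This proves (A1).

Choose $R$ such that $f\ge\frac12$ and $F_u>0$ for $r\ge R$. In that region $1/w\le2E/F$ and $E\ge\sqrt F$, so \eqref{eq:E} gives
\begin{equation}\label{eq:far}
\left|\frac{d}{dv}\frac1E\right|\le\frac{2\dot M}{f^{3/2}}\le4\sqrt2\,\dot M,\qquad r\ge\frac{1}{\sqrt2\,E}.
\end{equation}
Thus $1/E$ differs from $b$ by at most a constant $C$. A ray with large $b$ stays in $r\ge(b-C)/\sqrt2>R$, and it is bright by Sec.~\ref{sec:static}. This proves (A2). A dark ray that is not an edge ray lies strictly below $w_+$ at $v_1$, which is an open condition. The boundary of the bright set thus consists of edge rays, and (A3) follows.

By Step~4, the edge rays that escape have labels in a single interval. By \eqref{eq:inv}, $J\ne0$ at $\scri^+$, so their arrival time has nonzero derivative with respect to $a$. At most one edge ray therefore arrives at each time $t$. At fixed $t$, rays with large $b$ are bright. Rays with $b\to0$ approach an outgoing radial geodesic, on which $w=0$, so they lie below $w_+$ at $v_1$ and are dark. Hence exactly one edge ray arrives at time $t$, and it bounds a dark disc. Finally, $db_{sh}/dt=\Theta\ge0$ by \eqref{eq:scri}, and Theorem~\ref{th:speed} gives the upper bound. \done

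\paragraph*{Example 1 (The constant $1/\sqrt2$ is optimal).}
We construct a Vaidya mass function by following one outgoing edge ray of a Schwarzschild black hole. Fix a small $\epsilon>0$.

As the ray moves out, $s$ and $m$ tend to zero. When $s=\epsilon$, let an ingoing shell raise $m$ at the position of the ray to $m_\epsilon=(1+\epsilon^2)/4$. The quantities $u$, $s$ and $\Theta$ are continuous across the shell, since \eqref{eq:flow} and \eqref{eq:jacobi} do not contain $\dot M$.

Next let the mass grow at the constant rate
\begin{equation}
\dot M=m_\epsilon(1-3m_\epsilon)=\frac{(1+\epsilon^2)(1-3\epsilon^2)}{16}.
\end{equation}
Along the ray, $s\,Dm=\dot M+\frac m2(s^2-f)$. Together with \eqref{eq:s}, this shows that $m=m_\epsilon$ and $s=\epsilon$ remain constant. Therefore
\[
D\Theta=\tfrac12(1+3\epsilon^2)-\Theta^2 ,
\]
and $\Theta$, which is positive, exceeds $1/\sqrt2$ after a finite time.

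Stop the accretion at that moment. The ray is outgoing at $r>3M$, so it escapes, and $bu=2s/(s^2+f)<4\epsilon$. Since $F\le u^2$, Eq.~\eqref{eq:E} shows that the angle still to be swept is less than $\arcsin4\epsilon$. On this last segment $|\Theta|<\sqrt2$ and $D\Theta\ge-3$. Hence
\begin{equation}
\Theta\big|_{\scri^+}>\frac1{\sqrt2}-3\arcsin4\epsilon .
\end{equation}

The equations for $(u,w,\Theta)$ are affine in $M$ and free of $\dot M$, so this strict inequality survives a sufficiently fine mollification of $M(v)$. The mollified mass function satisfies the hypotheses of Theorem~\ref{th:accretion}, and $\Theta|_{\scri^+}=db_{sh}/dt$. Letting $\epsilon\to0$, we see that the supremum of $db_{sh}/dt$ over smooth Vaidya accretion histories is exactly $1/\sqrt2$. The limiting rate $1/16$ is the known threshold at which the two homothetic horizons of the self-similar Vaidya metric merge~\cite{HWE,SP}.

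\subsection{Mass loss}

Mass loss with positive energy flux is described by the outgoing Vaidya metric $g=-(1-2M(t)/r)\,dt^2-2\,dt\,dr$. The substitution $v=-t$ turns it into an accreting metric. This reverses the history of the photon sphere. It does not reverse the history of the shadow, because it maps the dark rays to the rays sent in from $\scri^-$ that fail to escape. A separate argument is needed.

\begin{theorem}\label{th:loss}
Let $M(t)$ be smooth, positive, nonincreasing, and constant at early and at late times. Then the photon sphere is unique and never expands, and $b_{sh}(t)$ is nonincreasing.
\end{theorem}

\emph{Proof.} We work in the accreting spacetime with $v=-t$. The statement on the photon sphere is Theorem~\ref{th:accretion}(b). Assumptions (A1) and (A2) follow as in Step~5. A ray from $\scri^-$ that fails to escape either leaves $U$, which is an open condition, or lies on the final curve $w_-$. So the rays on the boundary of the bright set stay in $U$ and tend to the final circular orbit. This proves (A3).

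We apply Lemma~\ref{lem} with $k=0$. Take a boundary ray that starts on $\scri^-$ at $\varphi=0$ with $Du=E_0$. After time reversal the initial data are $J=1$ and $DJ=-k_1<0$, so $JY=k_1E_0$ initially. Let $(0,\varphi_*)$ be the maximal interval on which
\[
J>0,\qquad DJ<0,\qquad Du>0,\qquad r>3M .
\]
There $\Theta<0$, so $JY$ is nondecreasing by \eqref{eq:JY}. Since $F_u>0$,
\begin{equation}\label{eq:lossineq}
-DJ\,Du=JY+\tfrac12JF_u\ge k_1E_0 .
\end{equation}
Equation~\eqref{eq:E} gives $Du\le E\le E_0$. Hence $DJ\le-k_1$ and $\varphi_*\le1/k_1$.

By \eqref{eq:lossineq}, $DJ<0$ and $Du>0$ still hold at $\varphi_*$. Suppose that $r=3M$ there. While the ray moves inwards it remains in $r\le3M$, where $F_u\le0$, and $V$ is nondecreasing by \eqref{eq:V}. The ray would then leave $U$, which is excluded. The only remaining possibility is $J(\varphi_*)=0$, as the lemma requires. \done

\paragraph*{Example 2 (A dark ring, and no speed limit for shrinking).}
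Let the whole mass $M_0$ be emitted in a thin shell at $t=0$. In the flat region $F=u^2$, and \eqref{eq:flow} becomes $dz/dv=-z^2/2$ for $z=u+iw$. The ray with labels $(t,b)$, $t>0$, has $z=2i/b$ at $v=-t$. It therefore meets the shell at
\begin{equation}
u+iw=\frac{2}{t-ib}.
\end{equation}
For $t>4M_0$ we have $u<1/(2M_0)$, and the ray is dark precisely when $w\ge w_-(u)$, with $w_-$ computed for the mass $M_0$.

At such a time, $w\to0$ both as $b\to0$ and as $b\to\infty$, while $w_-$ has a positive limit in each case. Rays with small or large $b$ are thus bright. The ray with $b^2=6M_0t-t^2$ meets the shell at $r=3M_0$ with $w=b/(3M_0t)$, and this exceeds $E_c=1/(3\sqrt3M_0)$ when $t<9M_0/2$. Consequently, for
\begin{equation}
4M_0<t<\tfrac92M_0
\end{equation}
the image contains a dark ring with bright sky on both sides.

All rays are bright at large $t$, so the dark rays with $t\ge9M_0/2$ form a nonempty compact subset of $b>0$. At the last time in this set, $b_{sh}$ jumps from a positive value to zero.

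These effects persist for smooth mass functions. Being bright and being strictly captured are both stable under changes of $M$ that are small in $L^1$ on the relevant bounded interval. The estimate \eqref{eq:far} controls large $b$ uniformly, and strictly captured rays are dense in the dark set above. We may therefore smooth the shell and leave a sufficiently small remnant mass. The ring survives, and $b_{sh}$ can be made to drop by a fixed fraction of $M_0$ in as short a time as we wish, within the hypotheses of Theorem~\ref{th:loss}.

\section{Conclusion}\label{sec:concl}

We have studied the shadow of a dynamical black hole through the focusing of timelike geodesics in the two-dimensional metric $g/r^2$. No small parameter is involved. The results are as follows.
\begin{enumerate}
\item Under (A1)--(A3) and the energy conditions \eqref{eq:EC}, the shadow radius at infinity grows no faster than $c/\sqrt2$, and this constant is optimal. A shadow needs a retarded time of at least $3\sqrt6\,(M_2-M_1)$ to grow from $3\sqrt3M_1$ to $3\sqrt3M_2$, however the matter is supplied.
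\item For any Vaidya accretion history of finite duration, and more generally under \eqref{eq:hyp}, the shadow is a disc whose angle obeys the exact law \eqref{eq:growth} and never decreases. The photon sphere is unique and never contracts.
\item For mass loss in the outgoing Vaidya metric, neither the photon sphere nor the shadow radius at infinity ever grows. The symmetry between inflow and outflow seen at leading adiabatic order fails at high rates, where the shadow can form a ring and shrink arbitrarily fast.
\end{enumerate}

The analysis is restricted to spherical symmetry and geometrical optics, and it concerns the silhouette against distant sources. We do not claim that \eqref{eq:EC} or \eqref{eq:hyp} is necessary. Scalar fields can violate $\rho+2P\ge0$, and Theorem~\ref{th:loss} does not cover mass loss by an ingoing flux of negative energy. It remains open whether a speed limit holds under the dominant energy condition alone, and whether one exists for rotating black holes.

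\end{document}
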